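\documentclass[12pt]{amsart}
\usepackage{amssymb,url}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}

\numberwithin{equation}{section}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\PPP}{{\mathcal P}}
\newcommand{\al}{{\alpha}}
\newcommand{\be}{{\beta}}
\newcommand{\la}{{\lambda}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[On the Milnor fibers of pencil-type arrangements]
{On the Milnor fibers of pencil-type arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 14H50; Secondary: 14N20, 32S40, 32S55}

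\keywords{plane curves; Halphen pencils; Milnor fibers; Alexander polynomials}


\begin{abstract}
We give elementary proofs of the results of Dimca, Pokora and Sticlaru on Alexander polynomials of arrangements coming from Halphen pencils. The Milnor fiber of such an arrangement maps onto that of a weighted homogeneous polynomial in two variables. This map is injective on first cohomology, which yields their two general theorems. If one suitable member of the arrangement is nodal, it is bijective on all the non-trivial monodromy eigenspaces. This yields the Alexander polynomials of the Hesse arrangements of conics and of all fourteen degenerations, with no use of computer algebra.
\end{abstract}

\maketitle

\section{Introduction}

Let $g,h\in \C[x,y,z]$ be coprime homogeneous polynomials of degrees $ke$ and $e$, where $k,e\geq 1$, and let $\PPP$ be the pencil spanned by $g$ and $h^k$. In the terminology of \cite{DPS}, $\PPP$ is a {\it Halphen pencil of index $k$} when $k\geq 2$, the generic member is irreducible, and $h$ is not a proper power. Fix distinct numbers $a_1,\ldots,a_n\in\C$, with $n\geq 2$, and $\eps\in\{0,1\}$. We study the reduced curves in $\PP^2$ of the form
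\begin{equation}
\label{eqC}
C: f=P(g,h)=0, \quad \text{where } P(u,v)=v^{\eps}\prod_{i=1}^n(u-a_iv^k).
\end{equation}
Thus $C$ consists of the $n$ reduced members $C_i:g-a_ih^k=0$ and, when $\eps=1$, of the reduced curve $h=0$. We put $N=kn+\eps$, so that $C$ has degree $d=eN$.

Multiplication by $\exp(2\pi i/d)$ defines the monodromy $T$ of the Milnor fiber $F:f=1$ in $\C^3$. The {\it Alexander polynomial} of $C$ is
$$\Delta_C(t)=\det(t\cdot {\rm Id}-T^*\,|\,H^1(F,\C)),$$
and $m(\al)$ stands for the multiplicity of $\al$ as a root of $\Delta_C(t)$.

Dimca, Pokora and Sticlaru proved two general lower bounds for $m(\al)$ in the case of Halphen pencils \cite[Theorems 3.3 and 3.4]{DPS}. They also found $\Delta_C(t)$ for their main example, the Hesse arrangement of conics of \cite{DLPU,KRS}, and for four of its degenerations \cite[Theorems 5.4, 6.2 and 6.4]{DPS}. Roots of order $7$ and $8$ appear there, which a conjecture of Papadima and Suciu \cite{PS} forbids for arrangements of non-concurrent lines. Their lower bounds are deduced from a theorem on translated components of characteristic varieties. Their exact formulas come from \texttt{Singular} computations, combined for the main example with a freeness theorem and a Whitney stratification of the family.

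Recently Cogolludo-Agust\'in and M\u acinic \cite{CM} have extended the lower bounds to quasi fiber-type curves. They also obtain upper bounds from Aomoto complexes over finite fields and apply them to the Hesse arrangement of conics; see \cite{M} for pencils of cubics. These upper bounds concern only roots whose order is a prime power.

In this note we derive all the results of \cite{DPS} listed above from the single map
\begin{equation}
\label{eqphi}
\varphi=(g,h):F\to Y, \quad \text{where } Y=\{P=1\}\subset\C^2 .
\end{equation}
The lower bounds hold because a plane section of $F$ is a branched covering of $Y$. The upper bounds hold because $T$ is locally homotopic to the identity along a nodal member; this handles the roots of all orders at once. The tools are covering spaces, closed $1$-forms, Stein factorization and generic local triviality. No result of \cite{DPS} is used. The statements of that paper on freeness and Tjurina numbers are neither needed nor reproved here.

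Several of the ideas have a history. Singularities of the form $P(g,h)$ were studied by N\'emethi \cite{Ne}. For line arrangements and $k=1$, the map $\varphi$ appears in the work of Dimca and Papadima \cite{DP}, and Zuber \cite{Zu} proved connectedness of its generic fiber by turning around a base point, as we do. Lower bounds obtained by pulling back from an orbifold curve are developed in \cite{ACL}, and unions of generic members of a pencil are treated in \cite{CE}. Local vanishing along a component is the principle behind Libgober's divisibility theorem \cite{Li} and the nonresonance theorem of \cite{CDO}. Our contribution is to apply this principle along a whole fiber of the pencil, and to observe that $\varphi$ then gives the complete answer.

The note is organized as follows. Section 2 contains two standard facts, with proofs. In Section 3 we prove the lower bounds, Theorem \ref{thmLOW} and Corollary \ref{corLOW}, and the exact formula, Theorem \ref{thmUP}. The latter is applied to the Hesse arrangements of conics in Section 4 and to their degenerations in Section 5.

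\section{Some general properties of Milnor fibers}

Homology and cohomology are taken with complex coefficients. The surface $F$ is a connected cyclic covering of $U=\PP^2\setminus C$, with group generated by $T$. Hence
\begin{equation}
\label{eqm1}
m(1)=b_1(U)=r-1,
\end{equation}
where $r$ counts the irreducible components of $C$, see \cite[Proposition 4.1.3]{D}.

The curve $Y$ is smooth by the Euler relation. Its monodromy is $T_Y(u,v)=(\xi^ku,\xi v)$ with $\xi=\exp(2\pi i/N)$, and by homogeneity
\begin{equation}
\label{eqequi}
\varphi\circ T=T_Y\circ\varphi .
\end{equation}
Let $\Delta_P(t)$ be the characteristic polynomial of $T_Y$ on $H^1(Y)$. The following is a special case of the Milnor--Orlik formula \cite{MO}.

\begin{prop}
\label{propY}
The curve $Y$ is connected, and
$$\Delta_P(t)=
\begin{cases}
(t-1)(t^N-1)^{n-1} & \text{if } \eps=1,\\
(t-1)(t^N-1)^{n-1}/(t^n-1) & \text{if } \eps=0.
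\end{cases}$$
\end{prop}

\proof
In the coordinates $v$ and $c=u/v^k$, the dense open set $Y'=Y\cap\{v\neq0\}$ is given by $v^N\prod_i(c-a_i)=1$. It is therefore a connected cyclic covering of $\C\setminus\{a_1,\ldots,a_n\}$, with group generated by $T_Y$. The base retracts onto a bouquet of $n$ circles. So $H_*(Y')$ is the homology of a complex $R^n\to R$, where $R$ is the regular representation of $\Z/N$, and the characteristic polynomial on $H_1(Y')$ is $(t-1)(t^N-1)^{n-1}$.

If $\eps=1$, then $Y=Y'$. If $\eps=0$, then $Y\setminus Y'$ consists of the $n$ points $(u,0)$ with $u^n=1$, which $T_Y$ permutes cyclically. As $Y$ is not compact, the sequence
$$0\to H_2(Y,Y')=\C^n\to H_1(Y')\to H_1(Y)\to 0$$
is exact, and we have to divide by $t^n-1$.
\endproof

The next fact, a cohomological form of \cite[Lemma 1.5]{No}, is needed only for the upper bounds.

\begin{prop}
\label{propN}
Let $\varphi:F\to Y$ be any surjective morphism from a smooth connected surface to a smooth curve, with connected generic fiber. If $\eta\in H^1(F)$ vanishes on infinitely many fibers, then $\eta\in\varphi^*H^1(Y)$.
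\end{prop}

\proof
A morphism of complex varieties is a locally trivial fibration over a dense Zariski open subset of the target \cite[Corollaire 5.1]{V}. Let $Y_0$ be such a subset, let $F_0=\varphi^{-1}(Y_0)$, and let $G\subset F_0$ be a fiber on which $\eta$ vanishes. The exact sequence $\pi_1(G)\to\pi_1(F_0)\to\pi_1(Y_0)\to1$ shows that $\eta|_{F_0}=\varphi^*\eta_0$ for some $\eta_0\in H^1(Y_0)$.

For $p\in Y\setminus Y_0$, take a small holomorphic disc in $F$ meeting $\varphi^{-1}(p)$ only at its center. Its boundary is null-homologous in $F$ and is mapped to a positive multiple of the small loop around $p$. Hence $\eta_0$ vanishes on all these loops, and it extends to $Y$. We conclude because $H^1(F)\to H^1(F_0)$ is injective.
\endproof

\section{Pencils of curves and Milnor fibers}

\begin{thm}
\label{thmLOW}
For any reduced curve $C$ as in \eqref{eqC}, the map $\varphi:F\to Y$ is surjective and $\varphi^*:H^1(Y)\to H^1(F)$ is injective. In particular, $\Delta_P(t)$ divides $\Delta_C(t)$.
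\end{thm}

\proof
Take a line in $\PP^2$ which is not contained in $C$ and avoids the finite set $g=h=0$, and let $\Pi\subset\C^3$ be the corresponding plane. On $\Pi$ the homogeneous polynomials $g$ and $h$ vanish simultaneously only at the origin, so $(g,h):\Pi\to\C^2$ is proper. The preimage of $Y$ is the smooth affine curve $F\cap\Pi$, which is thus a finite branched covering of $Y$. So $\varphi$ is onto, and every loop in $Y$ avoiding the branch points has a power which lifts to a loop in $F$. It follows that $H_1(F)\to H_1(Y)$ is surjective, that is, $\varphi^*$ is injective. The divisibility comes from \eqref{eqequi}.
\endproof

This already contains \cite[Theorems 3.3 and 3.4]{DPS}.

\begin{cor}
\label{corLOW}
Let $\PPP$ be a Halphen pencil of index $k$, with multiple member $h^k=0$, and let $\ell\geq3$.
\begin{enumerate}
\item If $C$ is the union of $\ell$ reduced members of $\PPP$, then $m(\al)\geq\ell-1$ whenever $\al^{k\ell}=1$ and $\al^\ell\neq1$. This applies to every primitive root of unity of order $k\ell$.
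\item If $h$ is reduced and $C$ is the union of $\ell-1$ reduced members of $\PPP$ and of the curve $h=0$, then $m(\al)\geq\ell-2$ whenever $\al^{k(\ell-1)+1}=1$.
\end{enumerate}
\end{cor}

\proof
A reduced member differs from $h^k=0$, so it has an equation $g-ah^k=0$. Apply Theorem \ref{thmLOW} and Proposition \ref{propY} with $(n,\eps)=(\ell,0)$ and $(n,\eps)=(\ell-1,1)$, respectively.
\endproof

To get equality it is enough to control one member of $C$.

\begin{definition}
\label{defGOOD}
The member $C_1$ is {\it good} if there is a composition $\sigma:X\to\PP^2$ of blow-ups, centered over the base points of $\PPP$, such that $\pi=(g/h^k)\circ\sigma:X\to\PP^1$ is a morphism and the following hold.
\begin{enumerate}
\item[(a)] The fiber $D=\pi^{-1}(a_1)$ is connected and equals the strict transform of $C_1$.
\item[(b)] The curve $\sigma^{-1}(C)$ has normal crossings at all the points of $D$.
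\item[(c)] Some exceptional curve $E$ meeting $D$ has multiplicity prime to $e=\deg h$ in the total transform of $h=0$.
\end{enumerate}
\end{definition}

The strict transforms of $C_2,\ldots,C_n$ and of $h=0$ lie in other fibers of $\pi$. Hence condition (b) involves only $D$ and the exceptional curves.

\begin{thm}
\label{thmUP}
Let $C$ be a reduced curve as in \eqref{eqC}, with $r$ irreducible components. If $C_1$ is good, then
$$\Delta_C(t)=(t-1)^{r-n-\eps}\,\Delta_P(t).$$
\end{thm}

\proof
The root $1$ has multiplicity $r-1$ on both sides, by \eqref{eqm1} and Proposition \ref{propY}. In view of Theorem \ref{thmLOW}, it remains to show that an eigenvector of $T^*$ with eigenvalue $\al\neq1$ lies in $\varphi^*H^1(Y)$. We check the two hypotheses of Proposition \ref{propN}. We regard $U$ as an open subset of $X$, write $D_c=\pi^{-1}(c)$, and denote by $\tilde\sigma$ a local holomorphic lift of $\sigma$ to $\C^3\setminus\{0\}$.

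\smallskip

{\it The generic fiber of $\varphi$ is connected.} Since $D$ is a reduced and connected fiber, the finite part of the Stein factorization of $\pi$ has degree one. So for generic $c$ the curve $D_c$ is smooth and connected, and so is $D_c\cap U$. For $c=u/v^k$, the fiber $\varphi^{-1}(u,v)$ is an $e$-sheeted covering of $D_c\cap U$: its points over $p$ are the vectors $w\tilde\sigma(p)$ with
$$w^e\,h(\tilde\sigma(p))=v.$$
The curve $E$ meets $D$ without being contained in it, so it meets a generic $D_c$ transversally, at general points of $E$. By (c), a small loop in $D_c$ around such a point multiplies $w$ by a primitive $e$-th root of unity. Hence the covering is connected.

\smallskip

{\it The eigenvector vanishes on the fibers close to $D$.} By averaging, we represent it by a closed $1$-form $\eta$ with $T^*\eta=\al\eta$. By (a) and (b), each point of $D$ is the center of arbitrarily small coordinate bidiscs $V$ on which
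$$f\circ\tilde\sigma=z_1z_2^b \quad\text{for some } b\geq0,$$
where $z_1=0$ is a branch of $D$. The part of $F$ lying over $V\cap U$ is
$$F_V=\{(z_1,z_2,w)\in V\times\C \ : \ w^dz_1z_2^b=1\}.$$
The maps
$$(z_1,z_2,w)\mapsto\big(\exp(-i\theta)z_1,\ z_2,\ \exp(i\theta/d)w\big),\qquad 0\leq\theta\leq2\pi,$$
form a homotopy on $F_V$ from the identity to $T$. Thus $\al$ is an eigenvalue neither on $H^1(F_V)$ nor on $H^0(F_V)$. The first fact gives $\eta={\rm d}\psi_V$ on $F_V$, and by averaging we may assume $T^*\psi_V=\al\psi_V$. The second says that such a primitive $\psi_V$ is unique.

By uniqueness on smaller bidiscs, $\psi_V$ and $\psi_{V'}$ agree over a neighborhood of $D\cap V\cap V'$. So the primitives glue over an open neighborhood $W$ of $D$. Explicitly, cover $D$ by the interiors of finitely many compact sets $K_j\subset V_j$. The set of points of $K_i\cap K_j$ over which $\psi_{V_i}$ and $\psi_{V_j}$ differ has closure disjoint from $D$, and $W$ is the union of the interiors with these closures removed.

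As $\pi$ is proper, $W$ contains $D_c$ for all $c$ near $a_1$. Therefore $\eta$ is exact on the infinitely many fibers $\varphi^{-1}(u,v)$ with $u/v^k$ near $a_1$.
\endproof

\begin{rk}
\label{rkCUB}
Suppose that $k=1$, $\eps=0$ and that $\PPP$ has $e^2$ distinct base points. Blowing them up, we see that any member with at most nodes is good. If $C$ contains such a member, then
$$\Delta_C(t)=(t-1)^{r-n+1}(t^n-1)^{n-2};$$
compare \cite[Theorems 2 and 3]{M} for $e=3$. Some hypothesis on the members is necessary. For $(x^3-y^3)(y^3-z^3)(x^3-z^3)=0$, where every member has a triple point, the primitive cubic roots of unity have multiplicity $2$ and not $1$, see \cite{PS}.
\end{rk}

\section{The Hesse arrangements of conics}

Let $\omega$ be a primitive cubic root of unity. The letters $\be,\gamma,\zeta$ denote arbitrary cubic roots of unity. For $\la\in\C$ set
$$q_1=\la x^2-yz,\qquad q_2=\la y^2-xz,\qquad q_3=\la z^2-xy,$$
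$$Q_\la=x^2+y^2+z^2+(\la+1)(xy+yz+xz),$$
and
$$g=q_1q_2q_3,\qquad s_\zeta=\prod_{\be\gamma=\zeta}Q_{\zeta\la}(x,\be y,\gamma z),$$
$$h=\la(x^3+y^3+z^3)-(\la^3+2)xyz.$$
For $\la^3\notin\{0,1,-8\}$, the {\it Hesse arrangement of conics} is
$$\CC_{12}(\la):g\,s_1s_\omega s_{\omega^2}=0.$$
Up to sign, its twelve quadratic factors are the polynomials $f_1(\la),\ldots,f_{12}(\la)$ listed in \cite[Section 5]{DPS}.

It is known from \cite{DLPU} that the four sextics lie in the pencil spanned by $g$ and $h^2$. Here is a direct check. Put $A=x^3+y^3+z^3$, $B=x^3y^3+y^3z^3+x^3z^3$, $M=xyz$ and
$$\kappa(\la)=\la^3+3\la^2-4=(\la-1)(\la+2)^2.$$
We have $s_1=b_1^3+b_2^3+b_3^3-3b_1b_2b_3$, where $b_1=x^2+(\la+1)yz$ and $b_2,b_3$ are its cyclic permutations. Expanding, we find
\begin{align*}
g&=-\la^2B+\la AM+(\la^3-1)M^2,\\
s_1&=A^2+\kappa(\la)B-3\la(\la+1)AM-3(\la^3-3\la-1)M^2,
\end{align*}
and so $\la^2s_1+\kappa(\la)g=(\la A-(\la^3+2)M)^2=h^2$. The substitution
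\begin{equation}
\label{eqsub}
(\la,z)\mapsto(\zeta\la,\zeta z)
\end{equation}
takes $g$, $h$, $s_{\be}$ to $\zeta^2g$, $\zeta h$, $s_{\zeta\be}$. Hence, for all $\la$,
\begin{equation}
\label{eqpen}
\la^2s_\zeta=h^2-\kappa(\zeta\la)\,g .
\end{equation}
The three numbers $\kappa(\zeta\la)=\la^3-4+3\zeta^2\la^2$ are distinct when $\la\neq0$.

We also use the coordinates $x'=x+y+z$, $y'=x+\omega y+\omega^2z$, $z'=x+\omega^2y+\omega z$, in which
\begin{equation}
\label{eqQ}
3Q_\la=(\la+2)x'^2-(\la-1)y'z'.
\end{equation}
The other two factors of $s_1$ arise by permuting $x',y',z'$ cyclically. Together with \eqref{eqsub}, this shows that $s_\zeta=0$ consists of three distinct smooth conics whenever $\kappa(\zeta\la)\neq0$.

\begin{prop}
\label{propG}
If $\la^3\notin\{0,1\}$, then $g$ and $h$ are coprime, and $g=0$ is a good member of the pencil spanned by $g$ and $h^2$.
\end{prop}

\proof
The smooth conics $q_1=0$ and $q_2=0$ meet in the four distinct points $(0:0:1)$ and $(1:\be:\la\be^2)$, hence transversally. At these points $q_3$ takes the non-zero values $\la$ and $\be(\la^3-1)$, while $h$ takes the values $\la$ and $0$. By cyclic symmetry, the curve $g=0$ has twelve nodes, and $h$ vanishes at all of them except the three coordinate points. So the cubic $h=0$ contains none of the three conics and passes through six nodes on each. By B\'ezout's Theorem it meets each conic only there, and transversally.

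The base points are therefore nine nodes of $g=0$, and at each of them $h=0$ is smooth and transversal to both branches. Blow up each of these points once. The tangent cones of $g$ and $h^2$ are coprime of degree $2$, so $\pi$ is a morphism, non-constant on every exceptional curve. Thus $D=\pi^{-1}(0)$ is the strict transform of $g=0$. It is a cycle of three smooth curves crossing transversally over the coordinate points, and it meets the exceptional curves transversally at smooth points. These curves have multiplicity $1$ in the total transform of $h=0$.
\endproof

We now obtain \cite[Theorem 5.4]{DPS}, for all the values of $\la$ at the same time.

\begin{thm}
\label{thmHESSE}
If $\la^3\notin\{0,1,-8\}$, then
$$\Delta_{\CC_{12}(\la)}(t)=(t-1)^{11}(t+1)^2(t^2+1)^2(t^4+1)^3.$$
\end{thm}

\proof
The numbers $\kappa(\zeta\la)$ are distinct and non-zero. By \eqref{eqpen}, the arrangement has the form \eqref{eqC} with $k=2$, $n=4$ and $\eps=0$, the $a_i$ being $0$ and the three numbers $1/\kappa(\zeta\la)$. It is reduced, with $r=12$. Proposition \ref{propG} and Theorem \ref{thmUP} give the polynomial $(t-1)^9(t^8-1)^3/(t^4-1)$, which is the one stated.
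\endproof

\section{The degenerate Hesse arrangements of conics}

For each of the seven values of $\la$ with $\la^3\in\{0,1,-8\}$, one of the sextics $g,s_1,s_\omega,s_{\omega^2}$ defines a double triangle, as we shall see. Following \cite{DPS}, let $\B(\la)$ be the union of the other three sextics, and let $\A(\la)$ be the union of $\B(\la)$ and the reduced triangle. The cases $\la=0$ and $\la=1$ of the next result are the formulas in \cite[Theorems 6.2 and 6.4]{DPS}.

\begin{thm}
\label{thmDEG}
If $\la^3\in\{0,1,-8\}$, then
$$\Delta_{\A(\la)}(t)=(t-1)^9(t^7-1)^2 \ \text{ and } \ \Delta_{\B(\la)}(t)=(t-1)^7(t^3-1)(t^3+1)^2.$$
\end{thm}

\proof
These are the polynomials given by Theorem \ref{thmUP} for $k=2$, $n=3$ and $(\eps,r)=(1,12)$, respectively $(\eps,r)=(0,9)$. So we have to put the curves in the form \eqref{eqC} with these invariants and to find a good member. By \eqref{eqsub} we may assume that $\la\in\{-2,0,1\}$.

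\smallskip

{\it The case $\la=-2$.} Here $\kappa(\la)=0$, so $\la^2s_1=h^2$, and
$$h=\la(A-3M)=\la x'y'z'$$
defines the triangle. The numbers $\kappa(\omega\la)$ and $\kappa(\omega^2\la)$ are distinct and non-zero. By \eqref{eqpen} and \eqref{eqQ}, $g$, $s_\omega$ and $s_{\omega^2}$ define three distinct members, each made of three distinct smooth conics. The first one is good by Proposition \ref{propG}.

\smallskip

{\it The case $\la=0$.} Now $g=-(xyz)^2$ gives the triangle, and each $s_\zeta$ defines three distinct smooth conics because $\kappa(0)\neq0$. The identity $s_\zeta=s_1+3(1-\zeta^2)g$ follows from \eqref{eqpen} for $\la\neq0$, so it holds for $\la=0$ too. Let $g',h'$ be the polynomials $g,h$ for the parameter $-2$, written in the variables $x',y',z'$. Then $g'=-27s_1$ by \eqref{eqQ}, and $h'=-54xyz$. So the $s_\zeta$ define three distinct members of the pencil spanned by $g'$ and $h'^2$. One of them is $g'=0$, which is good by Proposition \ref{propG}.

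\smallskip

{\it The case $\la=1$.} Everything said for $\la=-2$ remains valid, except that Proposition \ref{propG} does not apply. To see that $g=0$ is still good we use a Cremona transformation, as in \cite[Remark 6.7]{DPS}. One has
$$y'z'=q_1+q_2+q_3,\quad x'y'=q_1+\omega q_2+\omega^2q_3,\quad x'z'=q_1+\omega^2q_2+\omega q_3.$$
Hence $(q_1:q_2:q_3)$ is a quadratic transformation centered at the vertices of the triangle $h=x'y'z'=0$, and
$$\frac{g}{h^2}=\frac{q_1q_2q_3}{q_1^3+q_2^3+q_3^3-3q_1q_2q_3}.$$
In the target plane the denominator defines a triangle $\Theta$ with vertices $(1:\be:\be^2)$. Blow up the three centers. The transformation becomes a morphism which contracts the strict transforms of the sides of $h=0$ to the vertices of $\Theta$, is an isomorphism elsewhere, and maps the exceptional curves onto the sides of $\Theta$.

Neither $\Theta$ nor the triangle $q_1q_2q_3=0$ passes through a vertex of the other, so they meet transversally in nine points. After these points are blown up, $\pi$ is a morphism and $D$ is the strict transform of the triangle $q_1q_2q_3=0$, that is, of the curve $g=0$. It is connected and nodal. It meets only the last nine exceptional curves, transversally and at smooth points. The first three exceptional curves have multiplicity $2$ in the total transform of $h=0$, and therefore so do the last nine. Since $e=3$, the member $g=0$ is good.
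\endproof

\end{document}
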